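\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\vep}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Prevalence of positive tail entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

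\begin{abstract}
The {\it tail entropy} measures the complexity that a dynamical system keeps at arbitrarily small scales, and its vanishing is the basic source of the upper semi-continuity of entropy. It vanishes for all $C^\infty$ maps, while the known $C^r$ counterexamples are either built by hand or generic in the sense of Baire. We prove that the failure in finite smoothness is also typical in the sense of probability. For every $1<r<\infty$, on every closed manifold of dimension at least seven, there is an open set of $C^r$ diffeomorphisms in which almost every map, in the sense of prevalence, has tail entropy bounded below by a positive constant. The exceptional maps have infinite codimension.

As applications, almost every map in this open set has no principal symbolic extension and is not topologically conjugate to a subsystem of any $C^\infty$ map. Its entropy relative to a symbolic factor and the metric entropy of its large Cartesian powers are not upper semi-continuous. The small horseshoes come from orbits which pass repeatedly near one point and compute finite differences of the map.
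\end{abstract}

\maketitle

\section{Introduction}

The metric entropy of a differentiable map can jump down in a limit of invariant measures only if complexity escapes to arbitrarily small scales. Misiurewicz \cite{Mi76} bounded all such jumps by one topological invariant, the tail entropy $h^*(f)$. Building on the work of Yomdin \cite{Yo}, Newhouse \cite{Ne} proved that the metric entropy of a $C^\infty$ map is upper semi-continuous, and Buzzi \cite{Bu} proved that its tail entropy vanishes. The same conclusions hold for diffeomorphisms away from homoclinic tangencies \cite{LVY}.

For finite $r$ these conclusions fail, as was first shown in \cite{Mi73}. Liao and Wang \cite{LW} recovered the upper semi-continuity of folding entropy, and of metric entropy on the interval, along measures with a uniform degenerate rate. They also constructed $C^r$ interval maps for which it fails at an ergodic measure of positive entropy. The possible size of the failure is now well understood. Luo and Yang \cite{LY} and Tang and Li \cite{TL} bounded it by Lyapunov exponents and showed that every $C^r$ map, $r>1$, has a symbolic extension. In the other direction, Downarowicz and Newhouse \cite{DN} proved for $2\le r<\infty$ that $h^*>0$ on a residual subset of an open set of $C^r$ surface diffeomorphisms; see also \cite{BLT}.

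Much less is known about how often the failure occurs. The examples just mentioned are obtained by making a tangency flat and then inserting a great number of oscillations, at each of infinitely many scales. Residual sets produced in this way may have probability zero. For instance, arbitrarily fast growth of the number of periodic points is locally generic \cite{Ka}, but Kaloshin and Hunt \cite{KH} showed that it is absent for almost every diffeomorphism. This leads to the following problem.

\vspace{2mm}

\noindent{\bf Question:} Does the theorem of Yomdin and Buzzi hold for almost every $C^r$ diffeomorphism? That is, is $h^*(f)=0$ with probability one?

\vspace{2mm}

We show that in high dimension the answer is negative for every finite $r>1$.

\subsection{Tail entropy and prevalence}
Let $f$ be a continuous map of a compact metric space, and let $B_n(x,\vep)$ be the open Bowen ball. Write $s_n(\delta,Y)$ for the largest cardinality of an $(n,\delta)$-separated subset of $Y$. The {\it tail entropy} is $h^*(f)=\lim_{\vep\to0}h^*(f,\vep)$, where
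\[
h^*(f,\vep)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_x s_n\big(\delta,B_n(x,\vep)\big).
\]

Let $M$ be a closed manifold of dimension $d$, and identify an open subset of $M$ with $\R^d$. For non-integer $r$, $C^r$ denotes the H\"older class. We shall work in an open set $\cU\subset\Diff^r(M)$ whose members all send a fixed compact set $\Omega\subset\R^d$ into $\R^d$. Let $C^r_\Omega$ be the space of $C^r$ maps $\xi:\R^d\to\R^d$ supported in $\Omega$. Then $f+\xi$ is a well-defined self-map of $M$ whenever $f(\Omega)\subset\R^d$.

Following Hunt, Sauer and Yorke \cite{HSY} (see also \cite{HK}), we say that a property holds for {\it almost every} $f\in\cU$ if it holds outside a Borel set $\mathcal Z\subset\cU$ for which there is a compactly supported probability measure $\PP$ on $C^r_\Omega$ with
\[
\PP\{\xi: f+\xi\in\mathcal Z\}=0\quad\text{for every } f.
\]

\begin{theorem}\label{thm1}
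Let $1<r<\infty$ and $d\ge7$. There are a constant $c=c(r)>0$ and a non-empty open set $\cU\subset\Diff^r(M)$ such that
\[
h^*(f)\ge c\quad\text{for almost every } f\in\cU.
\]
\end{theorem}

The set $\cU$ contains $C^\infty$ maps, so ``almost every'' cannot be replaced by ``every''. However, the exceptions are so rare that one random perturbation removes them from a whole infinite-dimensional family. Call a set $\cF$ of $C^r$ maps sending $\Omega$ into $\R^d$ {\it $\kappa$-thin} if, for all small $\tau>0$, their restrictions to $\Omega$ can be covered by at most $\exp(\tau^{-\kappa})$ sets of $C^0$ diameter at most $\tau$.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1} there are $\kappa>0$ and a probability measure $\PP$, with compact support in an arbitrarily small neighborhood of $0$ in $C^r_\Omega$, with the following property. If $\cF$ is a countable union of $\kappa$-thin sets, then for $\PP$-a.e.\ $\xi$,
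\[
h^*(f+\xi)\ge c\quad\text{for all } f\in\cF\text{ with } f+\xi\in\cU.
\]
\end{theorem}

Theorem \ref{thm2} applies to any family which depends in a locally H\"older way on finitely many parameters, and then gives positive tail entropy at {\it every} parameter for which the perturbed map is in $\cU$. In this sense the maps of $\cU$ with $h^*=0$ have infinite codimension. The theorem also applies to all $C^\infty$ maps at once, because a $C^{r'}$-bounded set is covered by $\exp(O(\tau^{-d/r'}))$ sets of $C^0$ diameter $\tau$.

\medskip

\noindent{\it Remark:} Berger \cite{Be} showed that the coexistence of infinitely many sinks is locally typical in the sense of Kolmogorov. That notion refers to Baire generic families, which may be perturbed as one wishes at infinitely many scales. In Theorem \ref{thm2} the law of the perturbation is fixed before $f$ is given.

\subsection{Applications to coding and to the continuity of entropy}
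A symbolic extension is called {\it principal} if it preserves the entropy of every invariant measure. None of the following phenomena occurs for a $C^\infty$ diffeomorphism.

\begin{theorem}\label{thm3}
Almost every $f\in\cU$ has the following properties.
\begin{itemize}
\item[(i)] $f$ has no principal symbolic extension. It is not topologically conjugate to the restriction of a $C^\infty$ map of any compact manifold to a compact invariant set.
\item[(ii)] There are a compact invariant set $\Lambda$ and a factor map $\Pi$ from $f|_\Lambda$ onto a subshift $\sigma$ such that the conditional entropy $\mu\mapsto h_\mu(f)-h_{\Pi\mu}(\sigma)$ is not upper semi-continuous.
\item[(iii)] For every integer $l>h_{\rm top}(f)/c$, the metric entropy of the $l$-fold product $f\times\cdots\times f$ is not upper semi-continuous.
\end{itemize}
\end{theorem}

Thus the symbolic extensions of \cite{LY,TL} cannot be made principal by discarding a set of maps of probability zero. We do not decide whether $\mu\mapsto h_\mu(f)$ itself is upper semi-continuous for almost every $f$, and we do not claim that the dimension seven is optimal.

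\subsection{A mechanism for small horseshoes}
A random $C^r$ function $G$ is not flat, and at small scales it is dominated by its Taylor polynomial. But a finite difference $\Delta_h^kG$ of order $k>r$ kills that polynomial, and what remains oscillates at scale $h$. We make the dynamics compute this difference. An orbit passes $2^k$ times through almost the same place, and between two passages it undergoes a prescribed translation and reflection. A final affine map amplifies the outcome into a horseshoe with $h^{-\rm const}$ branches.

For the entropy to stay bounded below, these affine maps must be realized with precision a high power of $h$, in time $O(\log(1/h))$, and without perturbing $f$. This is the main step (Proposition \ref{prop:affine}). By contrast, the approximation of arbitrary maps by renormalized iterates in \cite{Tu} is obtained through perturbations.

We use the blenders of Bonatti and D\'iaz \cite{BD}, acting on tangent planes as in the work of Barrientos and Raibekas \cite{BR}. A blender controls a position only up to its own contraction, and it does not control multipliers. We treat these uncontrolled quantities as colors, and match two orbit segments by a pigeonhole argument and an estimate of Mattila--Sj\"olin type \cite{MS,GIT}.

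Section \ref{sec:pre} collects the tools. In Section \ref{sec:affine} we construct $\cU$ and realize the affine maps. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:main}, and Theorem \ref{thm3} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\noindent{\it - Entropy.}
The tail entropy is invariant under topological conjugacy and does not increase on passing to a subsystem. The next two results are needed only for Theorem \ref{thm3}.

\begin{pro}[\cite{Bu}, \cite{BFF,BoD}]\label{prop:known}
A $C^\infty$ map of a compact manifold has zero tail entropy. A homeomorphism of a compact metric space has a principal symbolic extension if and only if its tail entropy is zero.
\end{pro}

\begin{pro}[Misiurewicz; see the proof of Theorem 8.6 in \cite{Wa}]\label{prop:vp}
Let $E_j$ be $(n_j,\delta)$-separated sets with $n_j\to\infty$ and $\#E_j\ge e^{bn_j}$. Then every accumulation point $\nu$ of the measures $(n_j\#E_j)^{-1}\sum_{x\in E_j}\sum_{0\le i<n_j}\delta_{f^ix}$ is invariant and has $h_\nu(f)\ge b$.
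\end{pro}

\noindent{\it - Norms and cones.}
We write $|\cdot|$ for the maximum norm and the associated operator norm, and $\|\cdot\|_0$ for the supremum norm. Put
\[
\alpha=\min\{r-1,1\},\qquad r_0=\lceil r\rceil-1.
\]
Let $[g]_r$ be the sum of $\|D^ig\|_0$, $1\le i\le r_0$, and of the $(r-r_0)$-H\"older constant of $D^{r_0}g$. Let $\|g\|_r=\|g\|_0+[g]_r$. Two elementary facts about maps of Euclidean spaces will be used.

First, if $\|g\|_0\le\vep\le1$ and $[g]_r\le1$, then $\|Dg\|_0\le C\vep^{\alpha/2}$. This follows from a difference quotient with step $\vep^{1/2}$, and we refer to it as interpolation. Second, if $g_1,\dots,g_K$ are $(1+\vep)$-Lipschitz and $[g_i]_r\le10$, the chain rule gives
\begin{equation}\label{eq:chain}
[g_K\circ\cdots\circ g_1]_r\le CK^C(1+\vep)^{CK}.
\end{equation}

The standard cone estimates below follow by writing $D$ in block form.

\begin{pro}\label{prop:cone}
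Let $D$ be $\vep$-close to $\lambda_1\Id\oplus\lambda_2\Id$ on $E_1\oplus E_2$, where $\frac14\le\lambda_2\le\frac12\lambda_1\le2$ and $\vep$ is small. Then $D$ maps the graph of a linear map $S:E_1\to E_2$ with $|S|\le1$ onto the graph of some $S'$ with $|S'|\le(\lambda_2/\lambda_1)|S|+C\vep$. The slope $S'$ is $(\lambda_2/\lambda_1+C\vep)$-Lipschitz in $S$ and $C$-Lipschitz in $D$. In the $E_1$-coordinate, the restriction of $D$ to the graph is $\lambda_1\Id+O(\vep)$.
\end{pro}

\noindent{\it - An incidence estimate.}
Let $U,V$ be $2\times3$ matrices, $P$ a $1\times3$ matrix and $Q$ a $2\times1$ matrix. Let $\mathcal P$ and $\mathcal Q$ be the sets of pairs $p=(U,P)$ and $q=(V,Q)$ with all entries in $[-1,1]$. Put
\[
\Xi(p,q)=U+QP-V.
\]
For Borel sets $E\subset\mathcal P$, $E'\subset\mathcal Q$ and a $2\times3$ matrix $t$, define
\[
I(t;E,E')=\int 1_E(U,P)\,1_{E'}(U+QP-t,Q)\,dU\,dP\,dQ.
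\]
This quantity is additive in $E$ and in $E'$, and $I(0;\mathcal P,\mathcal Q)\ge1$. If it is positive, then $\Xi(p,q)=t$ for some $p\in E$ and $q\in E'$. The following lemma is a simple instance of the smoothing principle of \cite{MS,GIT}.

\begin{lemma}\label{lem:inc}
There is an absolute constant $C$ such that, for all $E,E',t,t'$,
\[
|I(t;E,E')-I(t';E,E')|\le C|t-t'|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi(\tau,P)$ and $\phi'(\tau,Q)$ be the Fourier transforms of $1_E$ and $1_{E'}$ in the first variable. By Plancherel's theorem, $I(t;E,E')=\int b(\tau)e^{-2\pi i\langle\tau,t\rangle}d\tau$, where
\[
b(\tau)=\iint\overline{\phi(\tau,P)}\,\phi'(\tau,Q)\,e^{2\pi i\langle\tau,QP\rangle}\,dP\,dQ.
\]
Let $\tau_{jk}$ be an entry of $\tau$ of largest modulus, and fix all variables except $Q_j$ and $P_k$. The phase is then $\tau_{jk}Q_jP_k$ plus a function of $Q_j$ plus a function of $P_k$. Apply the one-dimensional Plancherel theorem, and then the Cauchy--Schwarz inequality in the remaining variables, which are bounded. This gives
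\[
|b(\tau)|\le C|\tau|^{-1/2}\|\phi(\tau,\cdot)\|_{L^2}\|\phi'(\tau,\cdot)\|_{L^2}.
\]
Hence $\int|\tau|^{1/2}|b(\tau)|\,d\tau\le C\|1_E\|_{L^2}\|1_{E'}\|_{L^2}$, which is bounded. It remains to use $|e^{-2\pi i\langle\tau,t\rangle}-e^{-2\pi i\langle\tau,t'\rangle}|\le C|\tau|^{1/2}|t-t'|^{1/2}$.
\end{proof}

\section{Realization of affine maps}\label{sec:affine}

We first fix the constants and scales used in this section and the next. Put
\[
\gamma=\frac{\alpha}{r+1},\qquad k=\lceil r/\gamma\rceil,\qquad R=\lceil r\rceil+3.
\]
For a large integer $N$, define the times
\[
\ell=\lfloor\alpha N/8\rfloor,\quad m=\lceil210R/\alpha\rceil N,\quad n=\lceil350/\alpha\rceil m,\quad n'=n+(200R+2)N
\]
and the lengths
\[
s=2^{-N},\qquad \eta=s^\gamma,\qquad h=s\eta,\qquad \rho=2^{-m}.
\]
Note that
\begin{equation}\label{eq:scales}
s^\alpha=\eta^{r+1},\qquad \eta^k\le s^r,\qquad \rho^\alpha\le s^{210R},\qquad 2^{-\alpha n}\le\rho^{350}.
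\end{equation}
Fix $T=T(r)$ with $6m+n+n'+1\le TN$. Then fix $\theta=\theta(r)>0$ such that $\theta^\alpha\le1/100$ and $3^{TN}\theta^\ell\le\rho^2$ for large $N$.

The construction involves two small numbers $0<\delta\ll\beta\ll1$. They are chosen in the order $\beta,\delta$, and $N$ is taken large afterwards. The constants $C$, and those implicit in $O(\cdot)$, do not depend on $\beta,\delta,N$ or $f$. We write
\[
A\lesssim B\quad\text{if}\quad A\le CN^Ce^{C\beta N}B,
\]
and $\cO(B)$ denotes a quantity of norm $\lesssim B$. Only finitely many such estimates occur. Hence, if $\beta$ is small and $N$ is large, each of them implies $A\le\eta^{-1/100}B$.

\subsection{Construction of the open set}
Write $X=(x,y,z)\in\R^2\times\R^2\times\R$ and consider the linear maps
\[
\la(X)=\Big(\frac x2,\frac y4,\frac z4\Big),\qquad \lb(X)=\Big(\frac x4,2y,\frac z4\Big),\qquad \lc(X)=(y,x,z).
\]
For a $3\times2$ matrix $K$, let $N_K^-$ be the shear which subtracts $Kx$ from $(y,z)$. For a $2\times3$ matrix $K$, let $N_K^+$ be the shear which subtracts $K(x,z)$ from $y$. Let $t\in\R^5$ and $K$ run over finite $\beta/100$-dense subsets, containing $0$, of the balls of radius $2\beta$. Define two finite sets of affine maps by
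\[
\cA^-=\{g: g^{-1}(X)=\la^{-1}N_K^-(X-t)\},\qquad \cA^+=\{g: g(X)=\lb N_K^+(X-t)\}.
\]
Our alphabet is $\cA=\cA^-\cup\cA^+\cup\{\lc\}$, and $\sigma$ is the shift on $\cA^\Z$. Note that $\la\in\cA^-$ and $\lb\in\cA^+$.

Use coordinates $(u,X,v)\in\R\times\R^5\times\R^{d-6}$. Choose distinct numbers $u_g\in(-\frac12,\frac12)$, $g\in\cA$, and a large number $L$. Let
\[
\Omega_g=\{|u-u_g|\le3/L,\ |X|\le10,\ |v|\le3\},\qquad \Omega=\bigcup_{g\in\cA}\Omega_g,
\]
and let $F$ be the map on $\Omega$ which is given on $\Omega_g$ by
\[
F_g(u,X,v)=\big(L(u-u_g),\ g(X),\ v/L+(u_g,\dots,u_g)\big).
\]
For large $L$ the boxes $\Omega_g$ are disjoint, and so are their images. Each $F_g$ preserves orientation. By the disc theorem \cite{Pa}, $F$ extends to a compactly supported smooth diffeomorphism of $\R^d$, hence to a diffeomorphism of $M$. For a small $\delta_0>0$ we set
\[
\cU=\{f\in\Diff^r(M): f(\Omega)\subset\R^d,\ \|f-F\|_r<\delta_0\text{ on each }\Omega_g\}.
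\]
Fix smooth functions $0\le\chi_g\le1$, supported in the interior of $\Omega_g$ and equal to $1$ on $\Omega_g'=\{|u-u_g|\le2/L,\ |X|\le5,\ |v|\le2\}$.

The next lemma reduces $f$ to a skew product. Reductions of this kind go back to \cite{HPS}; see also \cite{IN}. A superscript $X$ denotes the $\R^5$-component.

\begin{lemma}\label{lem:skew}
One can choose $L$ and $\delta_0$ so that the following holds. For every $f:\Omega\to\R^d$ with $\|f-F\|_r<2\delta_0$ and every $\omega\in\cA^\Z$, there are a diffeomorphism $f_\omega$ of $\R^5$ and a $1$-Lipschitz map $\Gamma_\omega(X)=(u_\omega(X),X,v_\omega(X))$ such that:
\begin{itemize}
\item[(i)] If $|X|\le5$, then $\Gamma_\omega(X)\in\Omega'_{\omega_0}$ and $f(\Gamma_\omega(X))=\Gamma_{\sigma\omega}(f_\omega(X))$.
\item[(ii)] $\|f_\omega^{\pm1}-\omega_0^{\pm1}\|_r\le\delta$.
\item[(iii)] If $\omega_i=\omega_i'$ for $|i|\le j$, then $\|f_\omega^{\pm1}-f_{\omega'}^{\pm1}\|_{C^1}\le\delta\theta^j$.
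\item[(iv)] If $f'=f+W$ is another such map, then $\|f'_\omega-f_\omega\|_0\le2\|W\|_0$, and
\[
|f'_\omega-f_\omega-W^X\circ\Gamma'_\omega|\le\delta\|W\|_0\quad\text{on }\{|X|\le5\}.
\]
If $W$ is supported in $\Omega_\lc$ and $\omega_i\ne\lc$ for $|i|\le j$, then $\|f'_\omega-f_\omega\|_0\le\delta\theta^j\|W\|_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi_g=\chi_g(f-F_g)$. Once $L$ is fixed, we can make $\|\varphi_g\|_r$ smaller than any given $\delta_1$ by the choice of $\delta_0$. Then the maps $F_g+\varphi_g$ are diffeomorphisms of $\R^d$.

Consider graphs $v=\psi(u,X)$ with $\|\psi\|_0\le2$ and $[\psi]_r\le\frac12$. The image of such a graph under $F_g+\varphi_g$ is the graph of
\[
\big(\psi/L+(u_g,\dots,u_g)+\varphi_g^v(\cdot,\psi)\big)\circ G^{-1},
\]
where $G$ is the induced map on $(u,X)$ and $[G^{-1}]_r\le6$. Its seminorm $[\cdot]_r$ is at most $C(1/L+\delta_1)$. So this class of graphs is preserved, and it is contracted in $C^0$. Iterating along the past of $\omega$ gives an invariant family of such graphs. In the same way, the inverse maps give an invariant family of graphs $u=\psi'(X,v)$ with $|\psi'-u_{\omega_0}|\le2/L$ and $[\psi']_r\le\frac12$.

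The two graphs intersect in a graph $\Gamma_\omega$ over $X$, which is $1$-Lipschitz and has $[\Gamma_\omega]_r\le C$. Put $f_\omega=\omega_0+\varphi^X_{\omega_0}\circ\Gamma_\omega$. Then (i) and (ii) hold for small $\delta_1$.

Next let $\omega_i=\omega'_i$ for $|i|\le j$. Let $(u_i,X_i,v_i)$ be the difference at time $i$ between the orbits of $\Gamma_\omega(X)$ and $\Gamma'_{\omega'}(X)$ under the extended maps of $f$ and $f'$. Let $d_i$ be its norm, and let $\epsilon_i=\|\varphi'_{\omega_i}-\varphi_{\omega_i}\|_0$. For $-j\le i<j$ we have
\begin{align*}
|u_i|&\le(d_{i+1}+\delta_1d_i+\epsilon_i)/L, & |v_{i+1}|&\le(1/L+\delta_1)d_i+\epsilon_i,\\
|X_{i+1}|&\le3d_i+\epsilon_i, & |X_i|&\le5(d_{i+1}+\delta_1d_i+\epsilon_i).
\end{align*}
Also $X_0=0$ and $|u_j|,|v_{-j}|\le4$. Put $\vartheta=\theta^{2/\alpha}$ and $d_*=\max_{|i|\le j}\vartheta^{|i|}d_i$. Use the third inequality for $i\ge0$ and the fourth for $i<0$. If $L\ge100/\vartheta$ and $\delta_1\le1/L$, we obtain
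\[
d_*\le\tfrac12d_*+4\vartheta^j+5\max_{|i|\le j}\vartheta^{|i|-1}\epsilon_i.
\]
Moreover,
\[
f'_{\omega'}(X)-f_\omega(X)=(\varphi'_{\omega_0}-\varphi_{\omega_0})^X(\Gamma'_{\omega'}(X))+O(\delta_1d_*).
\]
Taking $\omega'=\omega$ and letting $j\to\infty$ gives (iv). Taking $f'=f$ gives the bound $C\delta_1\vartheta^j$ in $C^0$, both for the maps and for their inverses. Then (iii) follows by interpolation.
\end{proof}

We call $f_{\sigma^j\omega}$ the {\it fiber map at time $j$}. According to its letter, its derivative is $C\beta$-close to $\la$, $\lb$ or $\lc$, and it moves the origin by at most $C\beta$. Proposition \ref{prop:cone} applies near $\la^{\pm1}$ and $\lb^{\pm1}$. Fiber maps are $3$-Lipschitz, so (iii) and the choice of $\theta$ give the following.

\begin{lemma}\label{lem:local}
Consider two compositions of the same number, at most $TN$, of fiber maps. Suppose that at each step the two underlying sequences agree within distance $\ell$ of the current position. Then the two compositions differ by at most $\rho^2$.
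\end{lemma}

\subsection{Steering of points and planes}
A {\it backward jet} is a pair $J=(X,S)$ which stands for the plane $\{(y,z)=Sx\}$ at the point $X$. A {\it forward jet} is a pair $J=(X,S)$ which stands for the $3$-space $\{y=S(x,z)\}$ at $X$. Put $|J|=\max\{|X|,|S|\}$. Given $\omega$, let $J_j$ be the image of a backward jet $J$ under the inverses of the fiber maps at times $-1,\dots,-j$, or the image of a forward jet $J$ under the fiber maps at times $0,\dots,j-1$.

We say that $\omega$ has {\it depth} $(j,j')$ if $\omega_i\in\cA^-$ for $i<0$, $\omega_i\in\cA^+$ for $i\ge0$, $\omega_i=\la$ for $i<-j$, and $\omega_i=\lb$ for $i\ge j'$.

\begin{lemma}\label{lem:steer}
There is a sequence $\omega^\circ$ of depth $(\ell,\ell)$ with the following properties.
\begin{itemize}
\item[(i)] For each backward jet with $|J|\le3s$ there is a sequence of depth $(n,\ell)$, equal to $\omega^\circ$ on $[-\ell,\infty)$, for which $|J_j|\le\beta$ for all $j\le n$.
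\item[(ii)] For each forward jet with $|J|\le3s$ there is a sequence of depth $(\ell,n')$, equal to $\omega^\circ$ on $(-\infty,\ell)$, for which $|J_j|\le\beta$ for all $j\le n'$.
\end{itemize}
These sequences can be chosen as Borel functions of $J$.
\end{lemma}

\begin{proof}
The inverse of a letter of $\cA^-$ acts on backward jets, and a letter of $\cA^+$ acts on forward jets, by
\[
(X,S)\mapsto\big(\la^{-1}N_K^-(X-t),\,2(S-K)\big),\qquad (X,S)\mapsto\big(\lb N_K^+(X-t),\,8(S-K)\big).
\]
So each jet of size at most $2\beta$ is sent by some letter to a jet of size at most $\beta/10$. We say that the first such letter, in a fixed order, is {\it adapted} to the jet.

Use the distance $\max\{|X-X'|^\alpha,|S-S'|\}$ on jets of size at most $2\beta$. By Lemma \ref{lem:skew}, each step $J_j\mapsto J_{j+1}$ is $16$-Lipschitz and is $C\delta^\alpha$-close to the action of its letter. It changes by at most $C(\delta\theta^i)^\alpha$ if the sequence is changed only at distance greater than $i$ from its position.

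Start with the sequence of depth $(0,0)$ and the two zero jets. At stage $i=0,\dots,\ell-1$, replace the letters at positions $-i-1$ and $i$ by those adapted to the current backward and forward jets $J_i$. For $j\le i$ this moves $J_j$ by at most
\[
\sum_{j'<j}16^{j-1-j'}C(\delta\theta^{i-1-j'})^\alpha\le2C\delta^\alpha100^{j-i}.
\]
The new $J_{i+1}$ has size at most $\beta/10+C\delta^\alpha$, and all later stages together move it by at most $C\delta^\alpha$. For small $\delta$, induction shows that all these jets have size at most $\beta/2$. This defines $\omega^\circ$.

Now replace a zero jet by $J$. This moves the first $\ell$ iterates by at most $16^\ell\cdot3s^\alpha\le3s^{\alpha/2}$. Continue with the stages $i\ge\ell$, changing letters only on the side which concerns $J$. The same estimates keep all sizes below $\beta$.
\end{proof}

\subsection{Approximating the affine maps}
Let $f_\la$ and $f_\lb$ be the fiber maps of the two constant sequences. They have fixed points $X_\la$ and $X_\lb$ of size $O(\delta)$. Let $\pi:\R^5\to\R^2$ be the linear map with $\pi(x,0,0)=x$ whose kernel is the invariant $3$-space of $Df_\la(X_\la)$ close to $\{x=0\}$. Let $\iota:\R^2\to\R^5$ be the linear parametrization, by the $y$-coordinate, of the unstable plane of $Df_\lb(X_\lb)$.

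\begin{pro}\label{prop:affine}
Let $N$ be large and $f\in\cU$. For every affine map $A(\bt)=A_0+A_1\bt$ of $\R^2$ with $|A_0|,|A_1|\le s^{-R}$, there is a word
\[
\bw(A)=\la^{2m}\,\bw^-\bw^+\,\lb^{2m},\qquad \bw^-\in(\cA^-)^n,\quad\bw^+\in(\cA^+)^{n'},
\]
with the following property. Whenever $\la^m\bw(A)\lb^m$ occurs in a sequence, the composition $H$ of the fiber maps along $\bw(A)$ satisfies
\[
\big|H(X_\la+\rho\bv)-X_\lb-\rho\,\iota A(\pi\bv)\big|\le\rho s^R\quad\text{for all }|\bv|\le s^{-R}.
\]
At each intermediate time, the images of these points form a set of diameter at most $s$ in $\{|X|\le1\}$.
\end{pro}

The map $A$ need not be invertible. For the proof, put
\[
\vep_1=s^{200R},\qquad \vep_2=\rho^{170},\qquad \zeta=2^{-n}s^{-2}\vep_2^{-1},
\]
\[
\lambda=2^{-n-2m},\qquad \lambda'=2^{-n'-2m}=\lambda s^2\vep_1.
\]
Then $2^{-n}\le\zeta\le2^{-n}\rho^{-171}$ and $\lambda'\ge2^{-n}\rho^3$. By \eqref{eq:scales},
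\begin{equation}\label{eq:zeta}
\zeta\le\rho,\qquad \zeta^{1+\alpha}\le\lambda'\rho^5.
\end{equation}

We split a matrix with three columns as $U=(U_0\,|\,U_1)$, where $U_0$ is the first column. To $p=(U,P)\in\mathcal P$ and $q=(V,Q)\in\mathcal Q$ we attach a backward jet $(X_p,S_p)$ and a forward jet $(X_q,S_q)$ by
\begin{align*}
X_p&=\zeta\,(0,s^2U_0,sP_0), & S_px&=(s^2U_1x,\ sP_1x),\\
X_q&=\zeta\,(0,s^2V_0,0), & S_q(x,z)&=s^2V_1x-sQz.
\end{align*}
Let $\omega^p$ and $\omega^q$ be the sequences given by Lemma \ref{lem:steer}. Put $\cL_q(x,y,z)=y-S_q(x,z)$. With $\Xi=\Xi(p,q)$, a direct computation gives
\begin{equation}\label{eq:Xi}
\cL_q(X_p-X_q)=\zeta s^2\,\Xi_0,\qquad \cL_q(x,S_px)=s^2\,\Xi_1x.
\end{equation}

Let $H_p^-$ be $f_\la^m$ followed by the fiber maps of $\omega^p$ at times $-n-m,\dots,-1$. Let $H_q^+$ be the composition of the fiber maps of $\omega^q$ at times $0,\dots,n'+m-1$, followed by $f_\lb^m$. It is essential that $H_p^-$ does not depend on $q$ and that $H_q^+$ does not depend on $p$.

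\subsubsection{Estimation of $H_p^-$}

\begin{lemma}\label{lem:minus}
There are $o_p\in\R^5$ and a $2\times2$ matrix $B_p$, Borel in $p$, with $|o_p|,|B_p^{\pm1}|\lesssim1$, such that for $|\bv|\le s^{-R}$,
\[
H_p^-(X_\la+\rho\bv)=X_p+2^{-n}o_p+\lambda\rho\,(B_p\pi\bv,\ S_pB_p\pi\bv)+\cO(\lambda\rho^{1+\alpha}s^{-2R}).
\]
These orbits stay within $\cO(\rho s^{-R})$ of a single orbit of size $O(\beta)$.
\end{lemma}

\begin{proof}
All the maps involved are $(\frac12+C\beta)$-Lipschitz. Hence the orbit $Z_j$, $-n-2m\le j\le0$, of $X_\la$ has size $O(\beta)$, and the last assertion holds. Let $Y_j$, $-n\le j\le0$, be the backward orbit of $X_p$. By Lemma \ref{lem:steer}, $|Y_{-n}|\le\beta$. Thus $|Z_j-Y_j|\lesssim2^{-n-j}$, and $Z_0=X_p+2^{-n}o_p$ with $|o_p|\lesssim1$.

Let $D=DH_p^-(X_\la)$. During the first $m$ steps $\ker\pi$ is invariant and is contracted at rate $\frac14+C\beta$. So the norm of $D$ on $\ker\pi$ is $\lesssim\lambda\rho$. By Proposition \ref{prop:cone},
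\[
D(x,0,0)=\lambda\,(B_px,\ \tilde SB_px),\qquad |B_p^{\pm1}|\lesssim1,
\]
for some slope $\tilde S$. Comparing the slopes along $Z_j$ with those of the steered jets along $Y_j$, we find
\[
|\tilde S-S_p|\lesssim2^{-n}+\sum_{j=-n}^{-1}2^{j}|Z_j-Y_j|^\alpha\lesssim2^{-\alpha n}\le\rho.
\]
Finally, the error made in linearizing $H_p^-$ on a displacement $e$ is
\[
\lesssim\sum_{i<n+2m}\lambda2^i(2^{-i}|e|)^{1+\alpha}\lesssim\lambda|e|^{1+\alpha}.
\]
Since $\bv-(\pi\bv,0,0)\in\ker\pi$, the lemma follows.
\end{proof}

\subsubsection{Estimation of $H_q^+$}
Put $\Upsilon=\lambda'\rho s^{-3R}$.

\begin{lemma}\label{lem:plus}
There are $o_q\in\R^5$ and a $2\times2$ matrix $B_q$, Borel in $q$, with $|o_q|,|B_q^{\pm1}|\lesssim1$, such that for $|e|\le\zeta$ and $|\cL_qe|\le\Upsilon/2$,
\[
H_q^+(X_q+2^{-n}o_q+e)=X_\lb+(\lambda')^{-1}\iota B_q\cL_qe+\cO(\rho s^{2R}).
\]
These orbits stay within $\cO(\rho s^{-3R})$ of a single orbit of size $O(\beta)$.
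\end{lemma}

\begin{proof}
Let $K=n'+2m$ be the number of steps. By the graph transform, $H_q^+$ maps the affine $y$-plane through $X_q$ onto a graph over the whole $y$-plane. So this affine plane contains a unique point $Z_0$ whose orbit $Z_0,\dots,Z_K$ ends with the same $y$-coordinate as $X_\lb$. The coordinates $(x,z)$ are contracted forward in time and $y$ is contracted backward in time, up to errors $C\beta(1+|Z_j|)$. Hence $\max_j|Z_j|=O(\beta)$.

Let $Y_j$ be the orbit of $X_q$. The difference $Z_j-Y_j$ stays in the cone around the $y$-plane and grows by a factor at least $2-C\beta$ at each step. Since $|Y_{n'}|\le\beta$, we get $|Z_j-Y_j|\lesssim2^{j-n'}$ for $j\le n'$. In particular $Z_0=X_q+2^{-n}o_q$ with $|o_q|\lesssim1$.

Pull back the space $\{y=0\}$ from $Z_K$ along the orbit. This gives spaces $\{y=\tilde S_j(x,z)\}$ at $Z_j$, with $|\tilde S_j|\le C\beta$. Comparison with the steered jets along $Y_j$ gives
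\[
|\tilde S_0-S_q|\lesssim4^{-n'}+\sum_{j<n'}4^{-j}|Z_j-Y_j|^\alpha\lesssim2^{-\alpha n'}\le\zeta^\alpha.
\]
Let $Z_j+e_j$ be the orbit of $Z_0+e$. Write $e_j^s$ for the $(x,z)$-component of $e_j$, and $e_j^u$ for its $y$-component minus $\tilde S_je_j^s$. By the invariance of these spaces,
\[
e^u_{j+1}=B^{(j)}e_j^u+O(|e_j|^{1+\alpha}),\qquad |e^s_{j+1}|\le\tfrac13|e_j^s|+\tfrac12|e_j^u|,
\]
where $B^{(j)}=2\Id+O(\beta)$ does not depend on $e$. Put $B_q=\lambda'B^{(K-1)}\cdots B^{(0)}$, and let $\varpi=2+C\beta$ bound all $|B^{(j)}|$. By \eqref{eq:zeta}, $e_0^u=\cL_qe+\cO(\lambda'\rho^5)$, so $|e_0^u|\le\Upsilon$.

We show by induction that
\[
|e_j^u|\le2\varpi^j\Upsilon,\qquad |e_j^s|\le3^{-j}\zeta+\varpi^j\Upsilon\qquad(0\le j\le K).
\]
Suppose that both bounds hold before time $j$. The second one then follows at time $j$. For the first one, note that $\varpi^K\Upsilon\lesssim\rho s^{-3R}$ and
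\[
|e_j^u-B^{(j-1)}\cdots B^{(0)}e_0^u|\le C\varpi^j\big(\zeta^{1+\alpha}+K\Upsilon(\varpi^K\Upsilon)^\alpha\big)\le\varpi^j\lambda'\rho s^{2R},
\]
by \eqref{eq:scales} and \eqref{eq:zeta}. This closes the induction and proves the last assertion of the lemma. It also gives
\[
e_K^u=(\lambda')^{-1}B_q\cL_qe+\cO(\rho s^{2R}).
\]

Since $\tilde S_K=0$, the $y$-coordinate of $Z_K+e_K-X_\lb$ is $e_K^u$. The unstable manifold of $X_\lb$ is a graph over $y$, with bounded H\"older derivative, tangent to $\iota\R^2$. The map $f_\lb$ contracts the $(x,z)$-distance to this graph by $\frac14+C\beta$. After the last $m$ steps this distance is therefore $\lesssim\rho^2$. Thus
\[
Z_K+e_K=X_\lb+\iota e_K^u+\cO(\rho^2+|e_K^u|^{1+\alpha}),
\]
and the error term is $\cO(\rho s^{2R})$.
\end{proof}

\subsubsection{Matching of the two halves}
Put $\varkappa=2^n\lambda'\rho=\rho^3s^2\vep_1$.

\begin{lemma}\label{lem:match}
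There are $p\in\mathcal P$ and $q\in\mathcal Q$ for which $\Xi=\Xi(p,q)$ satisfies
\begin{align}
\Xi_1&=\vep_1B_q^{-1}A_1B_p^{-1}+O(\vep_1s^{3R}),\label{eq:m1}\\
\Xi_0&=\vep_2\big(\varkappa B_q^{-1}A_0-\cL_q(o_p-o_q)\big)+O(\vep_2\varkappa s^{3R}).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
All entries of $B_p^{-1},B_q^{-1},o_p,o_q,S_q$ lie in $[-s^{-1},s^{-1}]$. Partition $\mathcal P$ and $\mathcal Q$ according to the entries of $B_p^{-1}$ and $B_q^{-1}$, to precision $s^{5R}$. There are at most $(3s^{-5R-1})^8\le s^{-50R}$ pairs of classes. So some pair has $I(0;E,E')\ge s^{50R}$.

Let $t_1$ be the value of the main term of \eqref{eq:m1} at one point of $E\times E'$. On $E\times E'$ this term varies by $O(\vep_1s^{3R})$. Since $|t_1|\le s^{198R}$, Lemma \ref{lem:inc} gives
\[
I\big((0\,|\,t_1);E,E'\big)\ge s^{50R}-Cs^{99R}\ge\rho.
\]

Next partition $E$ according to $o_p$, and $E'$ according to $o_q$ and $S_q$, to precision $\rho^5$. There are at most $(3s^{-1}\rho^{-5})^{16}\le\rho^{-81}$ pairs of classes. So some pair has $I((0\,|\,t_1);E_*,E_*')\ge\rho^{82}$.

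Let $t_0$ be the value of the main term of \eqref{eq:m2} at one point of $E_*\times E_*'$. On this set the term varies by $O(\vep_2\varkappa s^{3R})$, because $s^{-1}\rho^5\le\varkappa s^{3R}$. Since $|t_0|\le\rho^{169}$, Lemma \ref{lem:inc} now gives
\[
I\big((t_0\,|\,t_1);E_*,E_*'\big)\ge\rho^{82}-C\rho^{84}>0.
\]
Hence $\Xi(p,q)=(t_0\,|\,t_1)$ for some $p\in E_*$ and $q\in E_*'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
Take $p,q$ from Lemma \ref{lem:match}, and put
\[
\bw^-=\omega^p_{-n}\cdots\omega^p_{-1},\qquad \bw^+=\omega^q_0\cdots\omega^q_{n'-1}.
\]
Both $\omega^p$ and $\omega^q$ agree with $\omega^\circ$ on $[-\ell,\ell)$. By Lemma \ref{lem:local}, $H$ differs from $H_q^+\circ H_p^-$ by at most $\rho^2$, and the same is true at all intermediate times.

Let $e=H_p^-(X_\la+\rho\bv)-X_q-2^{-n}o_q$. By Lemma \ref{lem:minus}, $|e|\le\zeta$. Together with \eqref{eq:Xi} and \eqref{eq:scales}, that lemma gives
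\[
\frac{\cL_qe}{\lambda'\rho}=\varkappa^{-1}\big(\vep_2^{-1}\Xi_0+\cL_q(o_p-o_q)\big)+\vep_1^{-1}\Xi_1B_p\pi\bv+\cO(s^{2R}).
\]
By \eqref{eq:m1} and \eqref{eq:m2}, the right side equals $B_q^{-1}A(\pi\bv)+\cO(s^{2R})$. In particular $|\cL_qe|\lesssim\lambda'\rho s^{-2R}$, so Lemma \ref{lem:plus} applies. It yields
\[
H_q^+\circ H_p^-(X_\la+\rho\bv)=X_\lb+\rho\,\iota A(\pi\bv)+\cO(\rho s^{2R}).
\]
The assertion on intermediate times follows from the last sentences of Lemmas \ref{lem:minus} and \ref{lem:plus}.
\end{proof}

\section{Prevalence of positive tail entropy}\label{sec:main}

In this section we give a criterion for small horseshoes, and then show that a random perturbation satisfies it.

\subsection{The transition map}
Let $f_j$ be the fiber map at time $j$ of the sequence $\cdots\lb\lb\,\lc\,\la\la\cdots$, with $\lc$ at position $0$. For $\bt\in\R^2$ and $X\in\R^5$, put
\[
\Theta^-(\bt)=f_{-1}\circ\cdots\circ f_{-m}(X_\lb+\rho\,\iota\bt),\qquad \Theta^+(X)=\rho^{-1}\big(f_m\circ\cdots\circ f_1(X)-X_\la\big).
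\]
The {\it transition map} is
\[
\Psi=\pi\circ\Theta^+\circ f_0\circ\Theta^-:\R^2\to\R^2.
\]

\begin{lemma}\label{lem:Psi}
The orbit of $X_\lb$ under $f_{-m},\dots,f_m$ has size $O(\beta)$. Each of
\[
[\Theta^\pm]_r,\qquad |\Theta^+f_0\Theta^-(0)|,\qquad |\Psi(0)|,\qquad [\Psi]_r,\qquad |D\Psi(0)^{-1}|
\]
is $\lesssim1$.
\end{lemma}

\begin{proof}
For $j\ne0$, the map $f_j$ is $\delta\theta^{|j|-1}$-close to $f_\lb$ or to $f_\la$. So the orbit is $O(\delta)$-close to $X_\lb$ up to time $0$. It then keeps size $O(\beta)$ and is $\cO(2^{-j})$-close to $X_\la$ at time $j\ge1$. This gives the first assertion and the bounds at $\bt=0$.

Measure lengths in the unit $2^{j}$ at times $j\le0$, and in the unit $2^{1-j}$ at times $j\ge1$. Then all the $f_j$ become $(1+C\beta)$-Lipschitz, and their higher derivatives remain small. So \eqref{eq:chain} bounds the seminorms.

Finally, apply Proposition \ref{prop:cone}. The plane $\iota\R^2$ stays close to the $y$-plane up to time $0$, and close to the $x$-plane afterwards. In these coordinates each rescaled step acts on it as $\Id+O(\beta)$, and so does $\pi$. This bounds $D\Psi(0)^{-1}$.
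\end{proof}

By the same argument, there is a vector $e_f\in\R^2$ with
\begin{equation}\label{eq:ef}
(D\Theta^-(0)e_f)_y=(1,0),\qquad \big|\log|e_f|\big|\le C_0\beta N,
\end{equation}
where $C_0$ is a constant which we now fix. Write $\Delta_hG(t)=G(t+h)-G(t)$.

We say that $f\in\cU$ is {\it $N$-oscillating} if there is $e\in\R^2$ with $|\log|e||\le C_0\beta N$ such that the function
\begin{equation}\label{eq:G}
G(t)=\det\big(D\Psi(0)e,\ \Psi(te)\big)
\end{equation}
satisfies $|\Delta_h^{k+1}G(t)|\ge\eta^{1/8}h^r$ on a $2h$-separated set of at least $\eta^{-2/5}$ points $t\in[0,s]$.

\subsection{Construction of small horseshoes}
Put
\[
c=\frac{\gamma\log2}{2^{k+2}\,T},
\]
which depends only on $r$.

\begin{pro}\label{prop:horse}
If $N$ is large and $f\in\cU$ is $N$-oscillating, then $h^*(f,s^{1/2})\ge c$.
\end{pro}

\begin{proof}
Let $E$ be an orientation preserving conformal $2\times2$ matrix with first column $e$. Normalize $\Psi$ by
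\[
\Phi(\bt)=\big(sD\Psi(0)E\big)^{-1}\big(\Psi(sE\bt)-\Psi(0)\big).
\]
Then $\Phi(0)=0$ and $D\Phi(0)=\Id$. Denote the components of a vector by $[\cdot]_1$ and $[\cdot]_2$, and put $D_0=\det(D\Psi(0)E)$. We have $|D_0|^{\pm1}\lesssim1$ and
\[
sD_0\,[\Phi(t,0)]_2=G(st)-G(0).
\]
Let $\mathcal R(t_1,t_2)=(t_1+\eta,-t_2)$, and define
\begin{equation}\label{eq:rec}
\Phi_0=\Phi,\qquad \Phi_{j+1}=\mathcal R^{-1}\circ\Phi_j\circ\mathcal R\circ\Phi_j.
\end{equation}

\begin{claim}\label{claim}
For $|t|\le2$,
\[
(-1)^ksD_0\,[\Phi_k(t,0)]_2=\Delta_h^kG(st)+\cO(\eta h^r).
\]
All intermediate points of this composition have norm at most $3$.
\end{claim}

The claim is proved below. Put $\upsilon=\frac14\eta^{1/8}h^r$. At each of the points $t$ in the definition of an $N$-oscillating map, some integer multiple of $\upsilon$ lies between $\Delta_h^kG(t)$ and $\Delta_h^kG(t+h)$, at distance at least $\upsilon$ from both. Since $k>r$, we have $|\Delta_h^kG|\lesssim h^r$, so only $\cO(\eta^{-1/8})$ multiples can occur. One of them, $G_0$, therefore occurs for at least $\eta^{-1/4}$ points $t$. Let $I_i\subset[0,2]$ be the corresponding intervals $[t/s,\,t/s+\eta]$. Their mutual distances are at least $\eta$.

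Define the affine map
\[
A_*(t_1,t_2)=\big(4\upsilon^{-1}((-1)^ksD_0t_2-G_0),\ 0\big).
\]
Its coefficients are $\lesssim s/\upsilon\lesssim s^{-r}$. By Claim \ref{claim},
\begin{equation}\label{eq:cross}
[A_*\Phi_k(t,0)]_1\ \text{ is $\le-3$ at one end of each $I_i$ and $\ge3$ at the other.}
\end{equation}
Expanding \eqref{eq:rec}, we can write
\[
(sE)\circ A_*\circ\Phi_k\circ(sE)^{-1}=A^{(2^k)}\circ\Psi\circ\cdots\circ A^{(1)}\circ\Psi
\]
with affine maps $A^{(i)}$. By Lemma \ref{lem:Psi}, their coefficients are $\lesssim1$ for $i<2^k$. The last one has coefficients $\lesssim s^{-r}$ and takes values in the line $\R e$. So Proposition \ref{prop:affine} applies to all of them. Let $\omega$ be the periodic sequence which repeats the word
\begin{equation}\label{eq:period}
\lb^m\lc\,\la^m\,\bw(A^{(1)})\ \cdots\ \lb^m\lc\,\la^m\,\bw(A^{(2^k)}).
\end{equation}
The length of this word is at most $2^kTN$.

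Say that a point $X$ {\it represents} $\bt\in\R^2$ if $|X-X_\lb-\rho\,\iota\bt|\le\rho s^R$. Suppose that this holds, with $|\bt|\lesssim s$, at the start of a block $\lb^m\lc\,\la^m$. The composition along the block has Lipschitz constant $\lesssim1$. By Lemmas \ref{lem:local} and \ref{lem:Psi}, the orbit reaches a point $X_\la+\rho\bv$ with $|\bv|\lesssim1$ and $\pi\bv=\Psi(\bt)+\cO(s^R)$. On the way it stays $\cO(s)$-close to the orbit of $X_\lb$. After the next word $\bw(A^{(i)})$ it represents $A^{(i)}(\pi\bv)$.

Consequently, if $X$ represents $ste$ with $|t|\le2$, then its image after one period represents $st'e$, where $t'$ depends continuously on $X$ and
\begin{equation}\label{eq:return}
t'=[A_*\Phi_k(t,0)]_1+\cO(s^{R-r-1}).
\end{equation}
During the period all such orbits stay in $\{|X|\le1\}$ and are $\cO(s)$-close to each other.

Call a continuous path of pairs $(X,t)$ {\it full} if $X$ represents $ste$ along it and $t$ runs within $[-2,2]$ from one end to the other. Full paths exist. By \eqref{eq:cross} and \eqref{eq:return}, for each $i$ a full path has a subpath on which $t\in I_i$ and whose image after one period is full. By induction, every finite sequence of the intervals $I_i$ is followed by some orbit. Two points whose parameters $t$ lie in different intervals are at distance at least
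\[
\rho(s\eta|e|-2s^R)\ge\rho s^R.
\]

By Lemma \ref{lem:skew}(i), these orbits lift to orbits of $f$ which visit the boxes $\Omega_g$ according to $\omega$. Over $j$ periods we get at least $\eta^{-j/4}$ orbits. They are separated at a scale independent of $j$, and for large $N$ they lie in one Bowen ball of radius $s^{1/2}$. Hence
\[
h^*(f,s^{1/2})\ge\frac{\log\eta^{-1/4}}{2^kTN}=c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Write $\Phi=\Id+\mathsf P+\mathsf E$, where $\mathsf P$ collects the Taylor terms of degrees $2,\dots,r_0$. By Lemma \ref{lem:Psi}, the coefficients of $\mathsf P$ are $\lesssim s$, and $\|\mathsf E\|_{C^1}\lesssim s^{r-1}$ on the ball of radius $4$. Let $\bar\Phi_j$ be defined by \eqref{eq:rec} with $\bar\Phi_0=\Id+\mathsf P$.

The map $\Phi_k$ is a composition of $2^k$ conjugates of $\Phi$ by powers $\mathcal R^i$, $0\le i\le k$. Each of them is $\Id+\cO(s^\alpha)$ in $C^1$, which gives the bound on the intermediate points. It follows, by induction on the number of factors, that $\Phi_k-\bar\Phi_k$ is the sum of the corresponding conjugates of $\mathsf E$, all evaluated at the initial point, up to an error $\cO(s^{r-1+\alpha})$.

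Conjugation by $\mathcal R$ replaces $[\mathsf E(t,0)]_2$ by $-[\mathsf E(t+\eta,0)]_2$. So the second component of this sum at $(t,0)$ is $(-\Delta_\eta)^k[\mathsf E(\cdot,0)]_2(t)$. Here $\mathsf E$ may be replaced by $\Phi$, since $k>r_0$. Multiplying by $(-1)^ksD_0$ and using $s^{r+\alpha}=\eta h^r$, we see that it remains to prove
\begin{equation}\label{eq:poly}
|[\bar\Phi_k(t,0)]_2|\lesssim\eta^k\le s^r\le s^{r-1+\alpha}.
\end{equation}

Write $\bar\Phi_j(t,0)=(t+a_j(t),\,b_j(t))$. On the ball of radius $4$, the map $\bar\Phi_j-\Id$ has $C^{k+1}$ norm $\lesssim s\le\eta$. By \eqref{eq:rec},
\[
b_{j+1}(t)=-\big[\bar\Phi_j(t+a_j(t)+\eta,\,-b_j(t))\big]_2=b_j(t)-b_j(t+a_j(t)+\eta)+b_j(t)c_j(t),
\]
where $\|c_j\|_{C^k}\lesssim\eta$. Therefore $\|b_{j+1}\|_{C^i}\lesssim\eta\|b_j\|_{C^{i+1}}$ for $i<k$, where the norm of $b_j$ is taken on $\{|t|\le3-j/k\}$. After $k$ steps this gives \eqref{eq:poly}.
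\end{proof}

\subsection{Analysis of the perturbation}
Fix a smooth function $\psi$ supported in $(0,k+3)$, with $|\psi|\le1$ and $\psi(i)=(-1)^i$ for $i=1,\dots,k+2$. Put
\[
a=\eta^{1/10}h^r,\qquad \bar n=\lfloor\eta^{-1/2}\rfloor.
\]
For a subset $\cS\subset\Z/\bar n\Z$, define
\[
w_\cS(t)=a\sum_{i\in\Z,\ i\bmod\bar n\,\in\,\cS}\psi\Big(\frac th-(k+3)i\Big),\qquad W_\cS=\chi_\lc\,w_\cS(y_1)\,\partial_{x_2},
\]
where $\partial_{x_2}$ is the unit vector in the direction $x_2$. Then $W_\cS\in C^r_\Omega$ and
\begin{equation}\label{eq:W}
\|W_\cS\|_0\le a,\qquad \|W_\cS\|_r\le{\rm const}\cdot\eta^{1/10},
\end{equation}
with a constant independent of $N$ and $\cS$. Put $\tau=\rho^{20/\alpha}$.

\begin{lemma}\label{lem:two}
Let $N$ be large, let $f,\tilde f\in\cU$, and let $\cS\ne\tilde\cS$. Suppose that
\[
|\tilde f-f-(W_{\tilde\cS}-W_\cS)|\le2\tau\quad\text{on }\Omega.
\]
Then at least one of $f$ and $\tilde f$ is $N$-oscillating.
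\end{lemma}

\begin{proof}
Put $w=w_{\tilde\cS}-w_\cS$, so that $|w|\le a$. By \eqref{eq:W}, Lemma \ref{lem:skew} applies to $f'=f+W_{\tilde\cS}-W_\cS$. We mark the objects attached to $f'$ and $\tilde f$ by a prime and a tilde.

The fiber maps of $f'$ and $\tilde f$ differ by at most $4\tau$. By interpolation, their data $X_\la,X_\lb,\pi,\iota$ differ by $O(\tau^{\alpha/2})$. On the unit ball we therefore have
\begin{equation}\label{eq:neg}
|\tilde\Psi-\Psi'|\le C\rho^{-1}3^{2m+1}\tau^{\alpha/2}\le\rho^4.
\end{equation}

We now compare $f'$ with $f$. By Lemma \ref{lem:skew}(iv) they have the same $X_\la,X_\lb,\pi,\iota$, and $\|f_j'-f_j\|_0\le\delta\theta^{|j|-1}a$ for $j\ne0$. Fiber maps and their inverses are $5$-Lipschitz. Summing geometric series, we get
\[
(\Theta^-)'(\bt)=\Theta^-(\bt)+O(\delta a),\qquad (\Theta^+)'(X)=\Theta^+\big(X+O(\delta a)\big).
\]
Take $e=e_f$ as in \eqref{eq:ef}. For $|t|\le2s$, the $y_1$-coordinate of $\Theta^-(te)$ is $t_*+t+\cO(s^{1+\alpha})$, for some number $t_*$. The function $w$ is $(Ca/h)$-Lipschitz, and $s^{1+\alpha}/h=\eta^r$. So Lemma \ref{lem:skew}(iv), applied at time $0$, gives
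\[
f_0'\big((\Theta^-)'(te)\big)=f_0\big(\Theta^-(te)\big)+w(t_*+t)\,\partial_{x_2}+O(\beta a).
\]

By Proposition \ref{prop:cone}, the derivative of $\pi\Theta^+$ at $f_0\Theta^-(0)$ has the form
\[
(x,y,z)\mapsto B\big(x-S(y,z)\big),\qquad |S|\le C\beta,\quad|B^{\pm1}|\lesssim1.
\]
Since $\lc$ exchanges $x$ and $y$, we have $D\Psi(0)e=B((1,0)+O(\beta))$. On the points under consideration, the derivative of $\pi\Theta^+$ varies by $\cO(s^\alpha)$. Together with \eqref{eq:neg}, this yields
\begin{equation}\label{eq:diff}
\tilde\Psi(te)-\Psi(te)=B\big((0,w(t_*+t))+O(\beta a)\big),\qquad|t|\le2s.
\end{equation}
A difference quotient with step $s$ then shows that
\[
|D\tilde\Psi(0)e-D\Psi(0)e|\lesssim a/s+s^\alpha\lesssim\eta.
\]

Define $G$ and $\tilde G$ by \eqref{eq:G}, with the same vector $e$. Differences of order $k+1$ and step $h$ of $t\mapsto\tilde\Psi(te)$ are $\cO(h^r)$. So \eqref{eq:diff} gives, for $t\in[0,s]$,
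\[
\Delta_h^{k+1}(\tilde G-G)(t)=\det B\cdot\big(\Delta_h^{k+1}w(t_*+t)+O(\beta a)\big)+\cO(\eta h^r).
\]
Choose a residue class which lies in exactly one of $\cS$ and $\tilde\cS$. If $i$ is in this class and $t_*+t=((k+3)i+1)h$, then $|\Delta_h^{k+1}w(t_*+t)|=2^{k+1}a$. Since $|\det B|\ge\eta^{1/100}$, at such points
\[
|\Delta_h^{k+1}(\tilde G-G)(t)|\ge\eta^{11/100}h^r\ge2\eta^{1/8}h^r.
\]
These points have spacing $(k+3)\bar nh$, so $[0,s]$ contains at least $2\eta^{-2/5}$ of them. At each one, $G$ or $\tilde G$ satisfies the required inequality. Hence one of the two functions satisfies it at no fewer than $\eta^{-2/5}$ of the points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the scales $N_j=j!$, $j\ge j_0$, and attach the index $j$ to the corresponding quantities. Let $\cS_j\subset\Z/\bar n_j\Z$ be independent, uniformly distributed random subsets. Let $\PP$ be the law of
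\[
\xi=\sum_{j\ge j_0}W_{\cS_j}.
\]
By \eqref{eq:W} the series converges in $C^r_\Omega$, uniformly in the choices. So $\PP$ has compact support, and this support is as small as we wish if $j_0$ is large. Since $\tau_j$ is a fixed power of $s_j$, for large $j$ we have $\sum_{i>j}\|W_{\cS_i}\|_0\le\tau_j/2$. Define $\kappa=\kappa(r)$ by $\tau^{-\kappa}=\eta^{-1/4}$.

It suffices to treat a $\kappa$-thin set $\cF$. Let $\mathcal B_j$ be the set of $\xi$ for which some map of $(\cF+\xi)\cap\cU$ is not $N_j$-oscillating. For large $j$, cover $\cF$ by at most $\exp(\eta_j^{-1/4})$ pieces of $C^0$ diameter at most $\tau_j$ on $\Omega$.

Fix one piece, and fix $\cS_i$ for $i<j$. By Lemma \ref{lem:two}, there is at most one value of $\cS_j$ for which some $f$ in the piece and some choice of the later subsets produce a map $f+\xi\in\cU$ that is not $N_j$-oscillating. Hence $\mathcal B_j$ is contained in an event of probability at most
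\[
\exp(\eta_j^{-1/4})\,2^{-\bar n_j}.
\]
These numbers are summable. By the Borel--Cantelli lemma, for $\PP$-a.e.\ $\xi$,
\begin{equation}\label{eq:final}
\text{every map of $(\cF+\xi)\cap\cU$ is $N_j$-oscillating for all large $j$.}
\end{equation}
By Proposition \ref{prop:horse}, each of these maps has tail entropy at least $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
With separation defined by a strict inequality, the number $\sup_xs_n(\delta,B_n(x,\vep))$ is lower semi-continuous in $f$. So $\mathcal Z=\{f\in\cU:h^*(f)<c\}$ is a Borel set. Now apply Theorem \ref{thm2} to the sets $\cF=\{f\}$.
\end{proof}

\section{Applications to coding and to the continuity of entropy}\label{sec:app}

The map $\Psi$ depends continuously on $f$, locally uniformly in $C^1$. So the $N$-oscillating maps form a closed subset of $\cU$. By \eqref{eq:final}, almost every $f\in\cU$ is $N$-oscillating for infinitely many $N$. We prove the three assertions for any such $f$.

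\begin{proof}[Proof of Theorem \ref{thm3}]
(i) We have $h^*(f)\ge c$, so this follows from Proposition \ref{prop:known}.

(ii) Let $\Lambda=\bigcap_{j\in\Z}f^{-j}\Omega$, and let $\Pi:\Lambda\to\cA^\Z$ be the itinerary map. Suppose that $f$ is $N$-oscillating. Apply Proposition \ref{prop:vp} to the orbits constructed in Proposition \ref{prop:horse}. We obtain an invariant measure $\nu_N$ on $\Lambda$ with $h_{\nu_N}(f)\ge c$, such that $\Pi\nu_N$ is carried by the periodic orbit \eqref{eq:period}. So the conditional entropy of $\nu_N$ is at least $c$.

Let $\mu$ be an accumulation point of these measures as $N\to\infty$. In \eqref{eq:period}, the letter $\lc$ and the changes between $\cA^-$ and $\cA^+$ have frequency $O(1/N)$. Hence $\Pi\mu$ is carried by $(\cA^-)^\Z\cup(\cA^+)^\Z$.

Consider two orbits in $\Lambda$ with the same itinerary in this set. Their difference is bounded. It evolves under matrices which are $C\beta$-close to one fixed hyperbolic matrix, namely $L\oplus\la\oplus L^{-1}\Id$ or $L\oplus\lb\oplus L^{-1}\Id$. So the difference is zero. Thus $\Pi$ is injective on a set of full $\mu$-measure, and the conditional entropy of $\mu$ vanishes.

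(iii) Choose $c'<c$ with $lc'>h_{\rm top}(f)$, and let $\vep>0$. Since $h^*(f,\vep)\ge c$, there are $\delta'>0$, times $n_j\to\infty$ and $(n_j,\delta')$-separated sets $E_j\subset B_{n_j}(x_j,\vep)$ with $\#E_j\ge e^{c'n_j}$. The sets $E_j^l$ are separated for the product map, and their orbits stay $\vep$-close to the diagonal for $n_j$ steps.

By Proposition \ref{prop:vp}, the product map has an invariant measure of entropy at least $lc'$ in the closed $\vep$-neighborhood of the diagonal. As $\vep\to0$, these measures accumulate on an invariant measure carried by the diagonal. Its entropy is at most $h_{\rm top}(f)<lc'$.
\end{proof}

\end{document}
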